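\documentclass{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{im}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\C}{\mathbb C}

\title{\bf Matrices of Small Rank and the Length of Simple Lie Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $S$ generate a simple Lie algebra $\fg$ of complex $n\times n$ matrices. We prove that if the brackets of length at most $m$ in $S$ span a space containing a nonzero matrix of rank $\rho$, then the brackets of length $O(\rho^8(m+n))$ span $\fg$. In particular, a generating set with an element of bounded rank has Lie length $O(n)$. This order of growth is optimal, and it replaces the known quadratic bound.
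\end{abstract}

\tableofcontents

\section{Introduction}

In 1984, Paz \cite{Paz} conjectured that if a set of matrices generates the algebra of all $n\times n$ matrices, then products with at most $2n-2$ factors span this algebra. His quadratic estimate was lowered to $O(n^{3/2})$ by Pappacena \cite{Pap} and to $O(n\log n)$ by Shitov \cite{Shi}. A linear bound has now been obtained by Vorotnikov, Glebskii, Shipova and Afanasev \cite{VGSA}. Here we consider the same question with \textit{Lie brackets} in place of products.

The ground field is $\C$ unless we say otherwise. Let $S$ generate a finite dimensional Lie algebra $\fg$, and let $L_j$ be the span of the Lie monomials of degree at most $j$ in the elements of $S$. The \textit{Lie length} $\ell(S)$ is the least $j$ with $L_j=\fg$. It is the step of the left invariant distribution defined by $S$, and it is the depth to which one must compute commutators to verify that a quantum system is controllable. It has been studied from several directions:

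\begin{itemize}
\item Jia and Capel \cite[Section 6]{JC} raised the problem of finding the optimal Lie length, as a counterpart of the quantum Wielandt inequality, and gave numerical evidence in the generic case.
\item Guterman and Kudryavtsev \cite[Proposition 4.7]{GK} showed that $\ell(S)\le\dim\fg-1$ when $\dim\fg\ge2$.
\item Spanning by short brackets enters the study of diameters of finite simple Lie algebras. The bound used for this by Barbieri, Jezernik and Mi\v{s}\v{c}i\v{c} \cite[Proposition 2.3]{BJM} is $\dim\fg$.
\end{itemize}

For $\mathfrak{sl}_n$, $\mathfrak{so}_n$ and $\mathfrak{sp}_n$ these bounds are quadratic in $n$, and we know of no earlier worst case bound of smaller order, even when $S$ contains a matrix of rank one. The Lie analogue of Paz's problem asks whether $\ell(S)=O(n)$. We prove this for every generating set that reaches a nonzero matrix of bounded rank in $O(n)$ steps.

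\begin{theorem}\label{main}
Let $S$ generate a simple Lie subalgebra $\fg$ of $\mathfrak{gl}_n$. If $L_m$ contains a nonzero matrix of rank at most $\rho$, then
$$\ell(S)\le 10^5\rho^8(m+n).$$
\end{theorem}

No condition is imposed on the remaining generators. The order $n$ cannot be lowered: the matrix units $E_{i,i+1},E_{i+1,i}$ generate $\mathfrak{sl}_n$, and $E_{1,n}$ first appears in $L_{n-1}$. If $m=O(n)$, the bound is $o(n^2)$ whenever $\rho=o(n^{1/8})$. We also obtain a statement that does not refer to a representation.

\begin{theorem}\label{orbit}
There is an absolute constant $C$ with the following property. Let $S$ generate a simple Lie algebra $\fg$, and let $\mu(S)$ be the least $m$ such that $L_m$ meets the orbit of a long root vector. Then
$$\mu(S)\le\ell(S)\le C\,(\mu(S)+\rk\fg).$$
\end{theorem}

We do not prove a linear bound for arbitrary generating sets. By Theorem \ref{orbit}, that problem is equivalent to reaching the closed adjoint orbit in $\mathbb P(\fg)$ in linearly many steps.

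The closest earlier result is Pappacena's rank estimate \cite{Pap}, which is the associative counterpart of Theorem \ref{main}. Its proof multiplies a matrix of small rank on the left and on the right independently, and brackets do not allow this. Elements of small support play a similar role in work on diameters of finite groups, c.f. \cite{BBS,Hal}. Our choice of an extremal grading in Section 3 is modelled on the optimal one-parameter subgroups of Kempf \cite{Kem}. The proofs below use only standard linear algebra and Lie theory.

Section 2 fixes notation and proves a lemma on products of matrices. In Section 3 we replace a nilpotent matrix of small rank by a non-nilpotent one. In Section 4 we bound the length in the non-nilpotent case and deduce the two theorems, together with a sharper estimate for $\mathfrak{su}(n)$.

\section{Notation and Preliminaries}

We write $V=\C^n$. A set $S\subseteq\End V$ will always be replaced by its linear span, which does not change the spaces $L_j$. Products and brackets of subspaces denote the spans of the corresponding products and brackets of elements.

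Let $\fg$ be the Lie algebra generated by $S$. We have $[L_i,L_j]\subseteq L_{i+j}$, and the Jacobi identity gives $L_{j+1}=L_j+[S,L_j]$ for $j\ge1$. The spaces $L_j$ therefore increase strictly until they reach $\fg$, so that
\begin{equation}\label{codim}
\ell(S)\le j+\dim(\fg/L_j)\qquad\text{for all } j\ge1.
\end{equation}
In particular, $\ell(S)\le\dim\fg$.

We will use the Frobenius rank inequality
\begin{equation}\label{frob}
\rk(ABC)\ge\rk(AB)+\rk(BC)-\rk(B).
\end{equation}

\begin{lemma}\label{cycle}
Let $X\subseteq\End V$ be an irreducible variety of matrices of rank at most $\rho$. Suppose that, for every $k$, some product of $k$ elements of $X$ is nonzero. Then there are $k\le\rho$ and $x_0,\dots,x_k\in X$ such that $x_0\cdots x_k$ is not nilpotent.
\end{lemma}

\begin{proof}
Let $r_k$ be the largest rank of a product of $k$ elements of $X$. Since $\rho\ge r_1\ge r_2\ge\dots\ge1$, there is $k\le\rho$ with $r_k=r_{k+1}$. Call this number $r$. The variety $X^{k+1}$ is irreducible, so we can choose $x_0,\dots,x_k$ such that every cyclic rotation of $x_0\cdots x_k$ has rank $r$.

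Extend the sequence $(x_i)$ periodically. Every product of $k+1$ consecutive terms has rank $r$, and hence so does every product of $k$ consecutive terms. For $j\ge k$, apply (\ref{frob}) with
$$A=x_0\cdots x_{j-k},\qquad B=x_{j-k+1}\cdots x_j,\qquad C=x_{j+1}.$$
By induction, $x_0\cdots x_j$ has rank $r$ for all $j\ge k$. Thus no power of $x_0\cdots x_k$ vanishes.
\end{proof}

{\bf Remark.} Theorem \ref{main} fails for solvable Lie algebras. Let $H=\mathrm{diag}(2,4,\dots,2^n)$. Let $x$ have entries $1$ in the upper right block of size $\lfloor n/2\rfloor\times\lceil n/2\rceil$ and entries $0$ elsewhere, so that $\rk x=1$. The matrices supported in this block commute with each other, and $\ad H$ acts on them with distinct eigenvalues. Hence $L_j$ is spanned by $H$ and the matrices $(\ad H)^ix$ with $i<j$, and $\ell(\{H,x\})=\lfloor n^2/4\rfloor$.

\section{Degenerations and Non-Nilpotent Elements}

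\begin{definition}
A \textit{weighting} of $V$ is a basis $(v_i)$ together with real numbers $(a_i)$. It grades $V$ by giving $v_i$ degree $a_i$, and it grades $\End V$ by giving the matrix unit $v_j\mapsto v_i$ degree $a_i-a_j$. An operator has \textit{degree at most $d$} if all its nonzero matrix entries do.
\end{definition}

Let $V_{\le a}$ be the span of the $v_i$ with $a_i\le a$. An operator has degree at most $d$ if and only if it maps each $V_{\le a}$ into $V_{\le a+d}$. For $\tau>0$, define $D_\tau$ by $D_\tau v_i=\tau^{a_i}v_i$. If $y$ has degree at most $d$ and $\bar y$ is its component of degree $d$, then
\begin{equation}\label{limit}
\bar y=\lim_{\tau\to\infty}\tau^{-d}D_\tau yD_\tau^{-1}.
\end{equation}

\begin{lemma}\label{weight}
Let $S\subseteq\End V$ act irreducibly, and let $x\in\End V$ be nonzero. There are a weighting with all $a_i\in[0,n-1]$ and a number $\beta\in[0,n-1]$ with the following properties.
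\begin{enumerate}
\item Every $s\in S$ has degree at most $1$, and $x$ has degree at most $-\beta$.
\item Let $\bar S$ consist of the components of degree $1$ of the elements of $S$, and let $\bar x$ be the component of degree $-\beta$ of $x$. The associative algebra $A$ spanned by the nonempty words in $\bar S$ and $\bar x$ is not nilpotent.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider all weightings with $\min a_i=0$, together with numbers $\beta\ge0$, that satisfy the first condition. One example is given by $a_i=0$ and $\beta=0$. If two consecutive weights $a<a'$ satisfied $a'>a+1$, then $V_{\le a}$ would be a nonzero proper $S$-stable subspace. So all weights lie in $[0,n-1]$, and $\beta\le n-1$ because $x\ne0$.

The first condition depends only on $\beta$ and the subspaces $V_{\le a}$. By the Gram--Schmidt process, we may restrict to bases that are orthonormal for a fixed Hermitian form. The condition is closed in the basis, the weights and $\beta$, since a matrix entry that is nonzero in a limit is eventually nonzero. By compactness, we may choose these data so that $\beta$ is maximal.

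Suppose that $A$ is nilpotent. The subspaces $V\supseteq AV\supseteq A^2V\supseteq\cdots$ are graded and decrease to $0$. Without changing the grading, choose the basis $(v_i)$ adapted to this chain. Let $b_i$ be the largest $k$ with $v_i\in A^kV$, where $A^0V=V$.

Now replace $a_i$ by $a_i-\varepsilon b_i$, and translate the weights so that their minimum is $0$. The degree of every nonzero entry of $\bar x$, and of every element of $\bar S$, drops by at least $\varepsilon$. The other nonzero entries of $x$ and of the elements of $S$ satisfied their degree bounds strictly, and they still do for small $\varepsilon>0$. So the first condition holds with a larger $\beta$, a contradiction.
\end{proof}

\begin{prop}\label{nonnil}
Let $S$ generate a simple Lie subalgebra $\fg$ of $\mathfrak{gl}_n$, and let $x\in L_m$ be nonzero of rank at most $\rho$. Then $L_{5\rho^4(m+n)}$ contains a non-nilpotent matrix of rank at most $2\rho$.
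\end{prop}

\begin{proof}
We may assume that $x$ is nilpotent. Put $q=\rho^2(\rho+1)^2$, so that $q+1\le5\rho^4$. Every matrix $[x,y]$ has rank at most $2\rho$. It therefore suffices to find
$$y\in L_{qm+(q+1)n}$$
such that $[x,y]$ is not nilpotent. For this purpose we may replace $V$ by a nontrivial irreducible submodule. The action there is faithful, and neither the dimension nor the rank of $x$ increases. Take $\beta$, $\bar S$ and $\bar x$ from Lemma \ref{weight}. By (\ref{limit}), $\bar x$ is nilpotent of rank at most $\rho$.

The Lie algebra generated by $\bar S$ lies in positive degrees, so it is the Lie algebra of a connected unipotent group $U$. The orbit $X=\{u\bar xu^{-1}:u\in U\}$ is irreducible. Its span $\Omega$ is the smallest $\ad\bar S$-stable subspace containing $\bar x$.

We claim that $\Omega^k\ne0$ for all $k$. Since $\bar S\Omega\subseteq\Omega\bar S+\Omega$, every word with at least $k$ letters $\bar x$ lies in $\Omega^k\cdot\End V$. A word with $n$ consecutive letters from $\bar S$ vanishes for reasons of degree. Thus $\Omega^k=0$ would make $A$ nilpotent, which proves the claim.

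Lemma \ref{cycle} now gives $x_0,\dots,x_k\in X$, with $k\le\rho$, whose product is not nilpotent. Let $\fh$ be the Lie algebra that they generate. Its elements vanish on $\bigcap\ker x_i$ and have image in $\sum\im x_i$. Hence $\dim\fh\le q$, and by (\ref{codim}) the Lie monomials of degree at most $q$ in the $x_i$ span $\fh$.

If $\fh$ were solvable, Lie's theorem would make the nilpotent matrices $x_i$ simultaneously strictly triangular, and their product would be nilpotent. So some $x_i$ has nonzero image in the semisimple quotient of $\fh$ by its radical. This image is $\ad$-nilpotent. By the Jacobson--Morozov theorem, there is $z\in\fh$ such that the image of $[x_i,z]$ is the semisimple element of an $\mathfrak{sl}_2$-triple. In particular, $[x_i,z]$ is not nilpotent. After conjugating by an element of $U$, we may assume that $x_i=\bar x$.

By the description of $\Omega$, we can write $z=\sum_\nu c_\nu\bar w_\nu$, where each $\bar w_\nu$ is a nonzero Lie monomial in $\bar x$ and elements of $\bar S$, with at most $q$ letters $\bar x$. Suppose that $\bar w_\nu$ has $a$ letters from $\bar S$ and $b$ letters $\bar x$. Then it is homogeneous of degree $d_\nu=a-b\beta$. As it is nonzero, $d_\nu\le n-1$, and therefore $a\le(q+1)n$.

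Let $w_\nu$ be the same monomial in $x$ and the corresponding elements of $S$. It lies in $L_{qm+(q+1)n}$ and has degree at most $d_\nu$, with component $\bar w_\nu$ in that degree. Put $y_\tau=\sum_\nu c_\nu\tau^{-d_\nu}w_\nu$. By (\ref{limit}),
$$\lim_{\tau\to\infty}\tau^{\beta}D_\tau[x,y_\tau]D_\tau^{-1}=[\bar x,z].$$
The nilpotent matrices form a closed cone stable under conjugation. Hence $[x,y_\tau]$ is not nilpotent for large $\tau$.
\end{proof}

\section{Bounds for the Length}

Let $S$ generate a simple Lie subalgebra $\fg$ of $\mathfrak{gl}_n$, and fix a non-nilpotent matrix $h\in L_m$ of rank at most $r$. Write $\fg=\bigoplus_\lambda\fg_\lambda$ for the decomposition into generalized eigenspaces of $\ad h$, and $\pi_\lambda$ for the projections. Put
$$\fg_*=\bigoplus_{\lambda\ne0}\fg_\lambda.$$
Since $\fg$ is simple and $h$ is not nilpotent, $\fg_*\ne0$. The space $\fg_*+[\fg_*,\fg_*]$ is stable under $\ad\fg_0$ and contains $[\fg_*,\fg]$. It is thus a nonzero ideal, and
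\begin{equation}\label{ideal}
\fg=\fg_*+[\fg_*,\fg_*].
\end{equation}

The minimal polynomial of $h$ has degree at most $r+1$. So left and right multiplication by $h$ generate a unital algebra of dimension at most $(r+1)^2\le4r^2$. Each $\pi_\lambda$ is therefore a polynomial in $\ad h$ of degree at most $4r^2$, which gives
\begin{equation}\label{proj}
\pi_\lambda(L_j)\subseteq L_{j+4r^2m}.
\end{equation}

Let $e$ be the projection of $V$ onto $\im h^n$ along $\ker h^n$. It has rank at most $r$ and is a polynomial in $h$ of degree at most $r$. The map $y\mapsto(1-e)y(1-e)$ commutes with $\ad h$, and $\ad h$ is nilpotent on its image. So this map vanishes on $\fg_*$, that is,
\begin{equation}\label{arrow}
(1-e)y=(1-e)ye\qquad\text{for all } y\in\fg_*.
\end{equation}
Consequently every element of $\fg_*$ has rank at most $2r$, and $\dim\fg_*\le2rn$.

We begin by finding short generators inside $\fg_*$. The number $m$ may be of order $n$, so we can afford to apply (\ref{proj}) only a few times.

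\begin{lemma}\label{gen}
Let $J=2rn+9r^2m$. The subspace $P=\fg_*\cap L_J$ generates $\fg$.
\end{lemma}

\begin{proof}
Define
$$T_0=\sum_{\lambda\ne0}\pi_\lambda(S),\qquad T_{j+1}=T_j+[\pi_0(S),T_j],$$
and let $\fk_j$ be the Lie subalgebra generated by $T_j$. We have $T_j\subseteq\fg_*$, and both $T_j$ and $\fk_j$ are stable under all the $\pi_\lambda$. Since $S\subseteq\pi_0(S)+T_0$,
\begin{equation}\label{step}
[S,\fk_j]\subseteq\fk_{j+1}.
\end{equation}
Moreover $T_0\ne0$, as otherwise $S$ would lie in the proper subalgebra $\fg_0$. The spaces $T_j$ increase strictly until they become stationary, so $T_{2rn+1}=T_{2rn}$. By (\ref{step}), $\fk_{2rn}$ is a nonzero ideal, and hence equals $\fg$.

We show by induction on $j\le2rn$ that $\fk_j$ lies in the subalgebra generated by $P$. For $j=0$ this follows from (\ref{proj}). Let $j\ge1$. Choose $\lambda\ne0$, $z\in\pi_\lambda(S)$ and $s_1,\dots,s_j\in S$, and set
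$$t_0=t_0'=z,\qquad t_i=[\pi_0(s_i),t_{i-1}],\qquad t_i'=[s_i,t_{i-1}'].$$
The elements $t_j$ obtained in this way span $T_j$ modulo $T_{j-1}$. We have
$$t_i'-t_i=[s_i,t_{i-1}'-t_{i-1}]+[s_i-\pi_0(s_i),t_{i-1}].$$
The last term lies in $[T_0,T_{i-1}]$. Together with (\ref{step}), this gives $t_i'-t_i\in\fk_{i-1}$ for $1\le i\le j$. Since $t_j\in\fg_\lambda$, it follows that
$$t_j\in\pi_\lambda(t_j')+\fk_{j-1}.$$
Two applications of (\ref{proj}) show that $\pi_\lambda(t_j')\in\fg_*\cap L_{j+1+8r^2m}\subseteq P$. This completes the induction.
\end{proof}

The next proof rests on a simple observation. Modulo matrices with image in $\im f$, taking the bracket with $f$ is the same as multiplying by $f$ on the right.

\begin{prop}\label{bound}
If $L_m$ contains a non-nilpotent matrix of rank at most $r$, then
$$\ell(S)\le10^3r^3(n+rm).$$
\end{prop}

\begin{proof}
The spaces $L_j$ do not depend on the representation of $\fg$. Replacing $V$ by $V\oplus V^*$ doubles $n$ and $r$, and provides a $\fg$-invariant nondegenerate symmetric form. As $16\cdot58<10^3$, it suffices to prove
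\begin{equation}\label{goal}
\ell(S)\le22r^3n+58r^4m
\end{equation}
when $V$ carries such a form. We keep the notation $h$, $e$, $J$ and $P$.

Let $Q\subseteq e(\End V)e$ be the associative algebra with unit $e$ generated by the matrices $epe$ and $epp'e$, for $p,p'\in P$. Then $\dim Q\le r^2$. We claim that $ewe\in Q$ for every product $w$ of elements of $P$. This is clear for at most two factors. In general, (\ref{arrow}) gives
$$e\,pp'w\,e=(epe)(ep'we)+\bigl(epp'e-(epe)(ep'e)\bigr)(ewe),$$
and the claim follows by induction.

Let $z\in\fg_*$. By Lemma \ref{gen}, it is a linear combination of matrices $pw$, where $p\in P$ and $w$ is a possibly empty product of elements of $P$. By (\ref{arrow}), we have $(1-e)z=(1-e)ze$ and $(1-e)pwe=(1-e)p\,(ewe)$. Therefore
\begin{equation}\label{corner}
(1-e)\fg_*\subseteq(1-e)PQ.
\end{equation}

Among the generators $epe$ and $epp'e$ of $Q$, choose a basis of their span. It has at most $r^2$ members, which involve a set $F$ of at most $2r^2$ elements of $P$. Put
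$$W=\im h+\sum_{f\in F}\im f,\qquad I=\{u\in\End V:\im u\subseteq W\}.$$
Then $\dim W\le r+4r^3\le5r^3$, and $I$ is a right ideal containing $e$, $h$ and $F$.

The algebra $Q$ is spanned by $e$ and the products of at most $r^2$ of the chosen generators. Recall that $e$ is a polynomial of degree at most $r$ in $h$. So every element of $Q$ is a linear combination of words $f_1\cdots f_k$ in $F\cup\{h\}$, with at most $2r^2$ letters from $F$ and at most $r(r^2+1)$ letters $h$. For such a word and for $p\in P$, induction on $k$ gives
$$pf_1\cdots f_k\equiv[\cdots[[p,f_1],f_2],\dots,f_k]\pmod I.$$
The right hand side belongs to $L_N$, where
$$N=(2r^2+1)J+r(r^2+1)m\le6r^3n+29r^4m.$$
Thus $PQ\subseteq L_N+I$. Since $e\in I$, we deduce from (\ref{corner}) that
$$\fg_*\subseteq L_N+D,\qquad\text{where } D=I\cap\fg.$$
By (\ref{ideal}), it follows that
\begin{equation}\label{almost}
\fg=L_{2N}+D+[D,\fg].
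\end{equation}

An element $d\in D$ is skew and has image in $W$, so it vanishes on $W^\perp$. For $y\in\fg$, both $d$ and $[d,y]=dy-yd$ therefore map $W^\perp$ into $W$. The space of all matrices with this property has dimension
$$n^2-(n-\dim W)^2\le2n\dim W\le10r^3n.$$
By (\ref{almost}), $\dim(\fg/L_{2N})\le10r^3n$. Now (\ref{codim}) gives $\ell(S)\le2N+10r^3n$, which proves (\ref{goal}).
\end{proof}

Propositions \ref{nonnil} and \ref{bound} yield the results stated in the introduction.

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{nonnil}, we may apply Proposition \ref{bound} with $2\rho$ in place of $r$ and $5\rho^4(m+n)$ in place of $m$. This gives
$$\ell(S)\le8000\rho^3\bigl(n+10\rho^5(m+n)\bigr)\le10^5\rho^8(m+n).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{orbit}]
The first inequality is clear. If $\fg$ is exceptional, then $\ell(S)\le\dim\fg\le248$. If $\fg$ is classical, its defining representation has dimension at most $2\rk\fg+1$, and a long root vector acts there with rank at most $2$. So Theorem \ref{main} applies with $\rho=2$ and $m=\mu(S)$.
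\end{proof}

In the compact case there are no nonzero nilpotent elements, and the exponent improves.

\begin{theorem}
Let $S$ generate the real Lie algebra $\mathfrak{su}(n)$. If a nonzero element of $S$ has an eigenvalue of multiplicity $n-\rho$, then $\ell(S)\le4\cdot10^4\rho^3n$.
\end{theorem}

\begin{proof}
Let $x$ be this element, and choose $s\in S$ with $[x,s]\ne0$. The matrix $[x,s]\in L_2$ has rank at most $2\rho$. It is skew-Hermitian, hence not nilpotent. Complexification does not change the length, so Proposition \ref{bound} gives $\ell(S)\le8000\rho^3(n+4\rho)\le4\cdot10^4\rho^3n$.
\end{proof}

{\bf Remark.} Theorem \ref{main} also applies to many sets whose elements all have large rank. Let $S$ generate $\mathfrak{sl}_n$.
\begin{enumerate}
\item Suppose that $S$ contains two noncommuting Toeplitz matrices whose $(i,j)$ entries vanish for $|i-j|>b$. Their commutator is supported in two $b\times b$ corners, so $\ell(S)=O(b^8n)$.
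\item Suppose that $S$ contains a diag onal matrix $H$ and a matrix $X$ with $d$ nonzero entries. Assign to each nonzero entry $X_{ij}$ the frequency $H_{ii}-H_{jj}$, and assume that some frequency occurs exactly $\rho\ge1$ times. The corresponding component of $X$ has rank at most $\rho$, and Lagrange interpolation in $\ad H$ places it in $L_d$. Hence $\ell(S)=O(\rho^8(d+n))$. In particular, the length is linear for a control Hamiltonian with $O(n)$ nonzero entries and a single nondegenerate transition frequency.
\end{enumerate}

\end{document}
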